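# Redshift Drift and the Geometry of the Visible Universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a universe that expands without acceleration, the redshift of a galaxy is fixed by its co-moving coordinate. We find all space-times with this property, assuming neither symmetry nor field equations. If the redshifts received in an arbitrarily small open region do not drift, then everything visible from that region is self-similar or locally stationary, even beyond caustics. More generally, the Sandage–McVittie drift law holds in the region, with any direction-dependent Hubble function whatever, exactly when the visible flow is locally conformally stationary. An expanding dust universe obeying the law is therefore Friedmannian wherever it is seen, with no Copernican hypothesis about distant observers. The proofs rest on a triangle inequality for the drifts of three aligned galaxies.

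## I. Introduction

The distances of type Ia supernovae [1] are usually taken to show that cosmic expansion accelerates. Zeng [2] examined the alternative of zero acceleration. From a uniformly expanding line of galaxies he obtained a metric with scale factor proportional to $t$, and concluded that redshift is determined by the co-moving coordinate of the source. We ask the converse question: if redshifts behave in this way, what must space-time be?

The property says that the *redshift drift* $\dot z$, the derivative of $z$ in the observer's proper time, vanishes. It is the case $\mathcal H=0$ of the law

$$\dot z=(1+z)\,\mathcal H_o-\mathcal H_s, \tag{1}$$

where $o$ and $s$ denote observer and source. In Friedmann–Lemaître–Robertson–Walker (FLRW) models, (1) holds with $\mathcal H$ the Hubble rate [3]. Within that class, zero drift singles out linear expansion [4].

Outside that class, the drift has been proposed as a test of homogeneity under spherical symmetry [5]. Exact formulas for arbitrary space-times were found by Korzyński and Kopiński [6] and by Heinesen [7], who writes the drift as (1) plus an integral along the ray. Heinesen and Korzyński [8] expanded it to second order in distance. These works compute the drift from the geometry. To our knowledge, the geometries in which it vanishes, or obeys (1), have not been determined.

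Let $(M,g)$ be a smooth Lorentzian manifold of dimension $n+1\ge3$. Galaxies follow a smooth unit timelike field $u$, with acceleration $a$, shear $\sigma$ and mean expansion rate $H=\operatorname{div}u/n$. Identifying vectors with one-forms, put

$$\rho=a-Hu .$$

Observations are made in a nonempty connected open set $\mathcal O$, which may be arbitrarily small. The *visible region* $W$ is the set of events from which some light ray reaches $\mathcal O$. It is open and connected. An *observed ray* is a segment of a light ray that ends in $\mathcal O$ and whose two ends are not conjugate. It may pass through caustics on the way.

**Theorem 1.** *The following are equivalent.*

*(a) There is a function $\mathcal H$ of event and direction, not assumed continuous, such that (1) holds on every observed ray.*

*(b) $\sigma=0$ and $d\rho=0$ throughout $W$; that is, $u$ is locally parallel to a conformal Killing field.*

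*When these hold, one may take $\mathcal H=H$.*

**Theorem 2.** *The drift vanishes on every observed ray if and only if*

$$\sigma=0,\qquad d\rho=0,\qquad dH+H\rho=0\qquad\text{on }W. \tag{2}$$

*Then either $H=0$ on $W$ and $u$ is locally parallel to a Killing field, or $H$ has no zero on $W$ and $\xi=u/H$ satisfies $\mathcal L_\xi g=2g$. The expanding solutions of (2) are, locally, exactly the metrics*

$$ds^2=-N^2(dt+t\alpha)^2+t^2\bar h,\qquad u=N^{-1}\partial_t,\quad t>0. \tag{3}$$

*Here the function $N>0$, the one-form $\alpha$ and the Riemannian metric $\bar h$ are arbitrary fields on the space of co-moving coordinates.*

The closest earlier result is the theorem of Hasse and Perlick [9], reviewed in [10]. They obtain (b) by assuming that no observer anywhere sees the angle between two sources change. The Ehlers–Geren–Sachs theorem [11] likewise places a hypothesis on observers everywhere. Our hypothesis concerns only frequencies, and only those received in $\mathcal O$. Other data have been used to reason from a small region to the visible universe: scattered background radiation in [12], and light observation sets in [13].

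Section II treats galaxies on one ray, and Section III proves the two theorems. Section IV adds the field equations and returns to supernovae. Section V examines how far the hypotheses can be weakened.

## II. Galaxies on One Line of Sight

A ray is a future-directed null geodesic with affine parameter $\lambda$ and tangent $k=E(u+e)$, where $e$ is a unit vector orthogonal to $u$. A prime denotes $\nabla_k$, and $X\cdot Z=g(X,Z)$. The Jacobi operator and the index form are

$$\mathcal JX=X''+R(X,k)k,\qquad I(X,Z)=\int\big(X'\cdot Z'-R(X,k)k\cdot Z\big)\,d\lambda .$$

Both descend to the *screen* $k^\perp/\mathbb Rk$, on which $g$ is positive definite. We write $\equiv$ for equality modulo $k$.

We use two standard facts [14, Ch. 10]. The points of a ray conjugate to a given point are isolated. If no point of a segment is conjugate to its initial point, then $I$ is positive definite on piecewise smooth screen fields that vanish at both ends.

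### Two galaxies

Let $\lambda_i<\lambda_j$ be non-conjugate. The joining geodesic then depends smoothly on its endpoints. Since $E\ne0$, the condition that it be null determines one proper time as a function of the other. So the ray lies in a unique one-parameter family of nearby rays between the same two galaxies, and

$$1+z_{ij}=\frac{E_i}{E_j}=\frac{d\tau_j}{d\tau_i},\qquad \dot z_{ij}=\frac{dz_{ij}}{d\tau_j}.$$

Put $D_{ij}=\dot z_{ij}/E_i$ and $Y=u/E$. Let $J_{ij}$ be the Jacobi field equal to $Y$ at both ends. The product $J_{ij}\cdot k$ is affine in $\lambda$, so $J_{ij}\cdot k=Y\cdot k=-1$ everywhere. We claim that

$$D_{ij}=I(J_{ij},J_{ij})+\Big[\frac{a\cdot k}{E^2}\Big]_{\lambda_i}^{\lambda_j}. \tag{4}$$

This is a form of the known drift formula [6, 15], which we derive for completeness.

Parametrize every ray of the family on $[\lambda_i,\lambda_j]$. Label the rays by $\epsilon$, and let $J=\partial_\epsilon$. From $k\cdot k=0$ we get $(J\cdot k)'=0$. Scale $\epsilon$ so that $J\cdot k=-1$ on the given ray. At its ends $J=\tau_\epsilon u$ with $\tau_\epsilon=1/E$, so $J=J_{ij}$. A second differentiation gives

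$$0=\tfrac12\partial_\epsilon^2(k\cdot k)=J'\cdot J'-R(J,k)k\cdot J+(\nabla_\epsilon J\cdot k)' .$$

At the ends, $\nabla_\epsilon J\cdot k=-\tau_{\epsilon\epsilon}/\tau_\epsilon+a\cdot k/E^2$. Also $[\tau_{\epsilon\epsilon}/\tau_\epsilon]_{\lambda_i}^{\lambda_j}=\partial_\epsilon\ln(1+z_{ij})=D_{ij}$. Integration proves (4).

If $X$ vanishes at both ends, integration by parts gives $I(J_{ij},X)=0$. Hence every continuous, piecewise smooth field $Z$ that equals $Y$ at the ends satisfies

$$I(Z,Z)=I(J_{ij},J_{ij})+I(Z-J_{ij},Z-J_{ij}). \tag{5}$$

Define two quantities that depend only on the event and on $k$:

$$f=\mathcal JY,\qquad \Phi=Y'\cdot Y'-R(Y,k)k\cdot Y+(a\cdot k/E^2)' .$$

The vector $f$ is orthogonal to $k$. Take $Z=Y$ in (5) and put $X=Y-J_{ij}$, so that $\mathcal JX=f$. Then

$$D_{ij}=\int\Phi\,d\lambda-I(X,X)=\int(\Phi+X\cdot f)\,d\lambda . \tag{6}$$

This should be compared with the integral representations in [7, 8]. For a short segment of affine length $\ell$ we have $X\equiv\frac12(\lambda-\lambda_i)(\lambda-\lambda_j)f+O(\ell^3)$ in a parallel frame. Therefore

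$$D_{ij}=\int\Phi\,d\lambda-\frac{\ell^3}{12}|f|^2+O(\ell^4). \tag{7}$$

### Three galaxies

Let $\lambda_0<\lambda_1<\lambda_2$ be pairwise non-conjugate, and put

$$\Delta=D_{01}+D_{12}-D_{02},\qquad \delta=(Y-J_{02})(\lambda_1).$$

The screen vector $\delta$ is the rate at which the middle galaxy leaves the line of sight between the outer two.

For $i=0,2$, define a screen operator $S_i$ by $S_iX(\lambda_1)=X'(\lambda_1)$, where $X$ runs over the screen Jacobi fields vanishing at $\lambda_i$. Call the triple *regular* if $S_0-S_2$ is positive definite. This is an open condition.

**Lemma 1 (triangle inequality).** *We have*

$$\Delta=\delta\cdot(S_0-S_2)\delta . \tag{8}$$

*Consequently every regular triple satisfies*

$$\dot z_{02}\le\dot z_{01}+(1+z_{01})\,\dot z_{12}, \tag{9}$$

*with equality if and only if $\delta\equiv0$. A triple is regular in each of these cases:*

*(i) no point of $(\lambda_0,\lambda_2]$ is conjugate to $\lambda_0$;*

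*(ii) $\lambda_1$ is not conjugate to $\lambda_0$, and $\lambda_2$ is sufficiently close to $\lambda_1$.*

*Proof.* Let $Z$ equal $J_{01}$ on $[\lambda_0,\lambda_1]$ and $J_{12}$ on $[\lambda_1,\lambda_2]$. The boundary terms of (4) cancel in $\Delta$. By (5), $\Delta=I(X,X)$ with $X=Z-J_{02}$. This is a broken screen Jacobi field, which vanishes at the ends and equals $\delta$ at $\lambda_1$. Integration by parts gives

$$I(X,X)=\delta\cdot\big(X'(\lambda_1^-)-X'(\lambda_1^+)\big),$$

which is (8). Multiplying by $E_0$ gives (9).

In case (i), $I$ is positive definite. This excludes conjugacy of $\lambda_1$ and $\lambda_2$. It also makes $S_0-S_2$ positive, by the same integration by parts with an arbitrary screen vector in place of $\delta$. In case (ii), $S_0$ is fixed while $S_2=-(\lambda_2-\lambda_1)^{-1}\mathrm{Id}+O(1)$. ∎

Case (ii) allows any number of caustics between $\lambda_0$ and $\lambda_1$. The next lemma turns measurements by two observers into a differential equation at the source.

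**Lemma 2.** *Let $(\lambda_*,\lambda_1,\lambda_2)$ be regular. Suppose that $\Delta=0$ for the triples $(\lambda_0,\lambda_1,\lambda_2)$ with $\lambda_0$ near $\lambda_*$. Then $f\equiv0$ at $\lambda_*$. If also $D_{02}=0$ for these $\lambda_0$, then $\Phi=0$ at $\lambda_*$.*

*Proof.* The nearby triples are regular, so $\delta\equiv0$ for each of them. Thus $J_{02}-J_{12}$ is a screen Jacobi field vanishing at the non-conjugate points $\lambda_1$ and $\lambda_2$. It follows that $J_{02}\equiv J_{12}$ along the whole ray. Evaluation at the source gives

$$Y(\lambda_0)\equiv J_{12}(\lambda_0).$$

The field $J_{12}$ does not depend on $\lambda_0$. So near $\lambda_*$ the field $Y$ agrees modulo $k$ with one fixed Jacobi field, and $f\equiv0$ there.

Now take $\lambda_0<\lambda_{0'}$ near $\lambda_*$. At $\lambda_{0'}$ we have $J_{02}\equiv J_{12}\equiv Y$. Identity (8) for the triple $(\lambda_0,\lambda_{0'},\lambda_2)$ gives $D_{00'}=D_{02}-D_{0'2}$, which vanishes under the extra hypothesis. Since $f\equiv0$, (6) shows that $\Phi$ has zero integral over every such interval. ∎

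## III. From One Ray to the Visible Space-time

Write $\beta\odot\gamma=\frac12(\beta\otimes\gamma+\gamma\otimes\beta)$. The symmetric part of $\nabla u$ is

$$G=\tfrac12\mathcal L_ug=Hg+\sigma-u\odot\rho ,$$

and $E'=-G(k,k)$ along a ray. For any nowhere vanishing function $F$,

$$\tfrac12\mathcal L_{Fu}\,g=F\big[Hg+\sigma+u\odot(d\ln|F|-\rho)\big]. \tag{10}$$

So $Fu$ is conformal Killing exactly when $\sigma=0$ and $\rho=d\ln|F|$. This is the known equivalence quoted in Theorem 1(b) [10, 16].

The next lemma is a pointwise, quantitative form of one implication of the Hasse–Perlick theorem. The term quadratic in the shear that it isolates also appears in the position drift expansion of [8].

**Lemma 3.** *Fix an event, set $k=u+e$, and represent $f(e)$ by a vector orthogonal to $u$ and $e$. Its components are polynomials in $e$ of degree at most five. If $\sigma_+$ and $\sigma_-$ are the largest and smallest eigenvalues of the shear, then*

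$$\max_e|f(e)|\ge\tfrac14(\sigma_+-\sigma_-)^2. \tag{11}$$

*If $f$ vanishes on a nonempty open set of directions at every event of an open set $U$, then $\sigma=0$ and $d\rho=0$ on $U$.*

*Proof.* The Ricci identity gives, for any vector $m$,

$$\mathcal Ju\cdot m=2(\nabla_kG)(k,m)-(\nabla_mG)(k,k).$$

At the chosen event $E=1$ and $(1/E)'=G(k,k)$. For $m$ orthogonal to $u$ and $e$ we therefore have

$$f\cdot m=2(\nabla_kG)(k,m)-(\nabla_mG)(k,k)+2G(k,k)\,\nabla_ku\cdot m . \tag{12}$$

The right side equals $V(e)\cdot m$ for a spatial vector $V$ of degree at most three in $e$. Thus $f=V-(V\cdot e)e$ has degree at most five.

Let $e_\pm$ be orthonormal eigenvectors for $\sigma_\pm$. Put

$$e=\cos\psi\,e_++\sin\psi\,e_-,\qquad m=\partial_\psi e,\qquad b=\tfrac12(\sigma_+-\sigma_-).$$

The first two terms of (12) are trigonometric polynomials of degree at most three. Up to terms of degree at most one,

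$$G(k,k)=b\cos2\psi,\qquad \nabla_ku\cdot m=-b\sin2\psi .$$

Hence $f\cdot m=-b^2\sin4\psi$ plus harmonics of degree at most three. The alternating average over the eight extrema of $\sin4\psi$ annihilates these lower harmonics. So $|f\cdot m|\ge b^2$ at one of the extrema, which is (11).

A polynomial that vanishes on an open subset of the sphere $S^{n-1}$, $n\ge2$, vanishes on the whole sphere. The last hypothesis therefore gives $f=0$ in all directions, and (11) gives $\sigma=0$ on $U$.

Now $G=Hg-u\odot\rho$ on $U$. Hence $G(k,k)=\rho(k)$ and $2G(k,m)=\rho(m)$, while

$$2(\nabla_kG)(k,m)=(\nabla_k\rho)(m)-\rho(k)\rho(m)-\rho(k)\,\nabla_ku\cdot m,$$

$$(\nabla_mG)(k,k)=(\nabla_m\rho)(k)-\rho(k)\,\nabla_mu\cdot k .$$

Substitution in (12) yields

$$f\cdot m=d\rho(k,m)+\rho(k)\big[2G(k,m)-\rho(m)\big]=d\rho(k,m). \tag{13}$$

Using both $e$ and $-e$, we find $d\rho(u,m)=d\rho(e,m)=0$ for all orthogonal spatial $e$ and $m$. So $d\rho=0$. ∎

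**Proof of Theorem 1.** Assume (a). Dividing (1) by the source energy gives

$$D_{ij}=\mathcal H_j/E_j-\mathcal H_i/E_i .$$

Hence $\Delta=0$ for every pairwise non-conjugate triple whose last two events lie in $\mathcal O$.

Let $p\in W$. The directions at $p$ whose rays enter $\mathcal O$ form a nonempty open set. Each such ray spends an open parameter interval in $\mathcal O$. Choose $\lambda_1$ in that interval, not conjugate to $p$, and then choose $\lambda_2$ slightly larger. The triple is regular by Lemma 1(ii), and Lemma 2 gives $f\equiv0$ at $p$ in that direction. Lemma 3 now gives (b).

Conversely, suppose that $\sigma=0$ and $d\rho=0$ on an open set containing a ray. Then $E'=-E\rho(k)$, so $\ln(1+z)=\int\rho$ along this ray and its neighbours. Since $\rho$ is closed, the variation of the integral comes only from its endpoints. As $\rho(u)=H$,

$$D_{ij}=[\rho(J_{ij})]_{\lambda_i}^{\lambda_j}=[H/E]_{\lambda_i}^{\lambda_j}. \tag{14}$$

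This is (1) with $\mathcal H=H$. Every observed ray lies in $W$, so (a) follows. ∎

On an open set where $\sigma=0$ and $d\rho=0$, (13) gives $f\equiv0$. Comparing (6) with (14) on short rays, we obtain

$$\Phi=(H/E)'=(dH+H\rho)(k)/E . \tag{15}$$

**Proof of Theorem 2.** Suppose the drift vanishes. Theorem 1 gives the first two equations of (2). At each $p\in W$, Lemma 2 gives $\Phi=0$ on an open set of directions. The corresponding null vectors span $T_pM$, so (15) gives the third equation. Conversely, (2), (14) and (15) give $D_{ij}=0$.

Along any path, $dH=-H\rho$ is a linear homogeneous equation. On the connected set $W$, therefore, $H$ vanishes everywhere or nowhere. In the first case, (10) with a local solution of $d\ln F=\rho$ gives a Killing field. In the second, (10) with $F=1/H$ gives $\mathcal L_\xi g=2g$.

For $H>0$, choose local coordinates with $\xi=\partial_\eta$. Then $\exp(-2\eta)g$ is independent of $\eta$, so it has the form $-N^2(d\eta+\alpha)^2+\bar h$. Setting $t=\exp\eta$ gives (3).

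Conversely, in (3) the field $t\partial_t=Ntu$ satisfies $\mathcal L_{t\partial_t}g=2g$. By (10), $\sigma=0$, $\rho=d\ln(Nt)$ and $H=1/(Nt)$. These imply (2). ∎

In the metric (3), light obeys $d\ln t=|dx|_{\bar h}/N-\alpha$. The general co-moving redshift law is therefore

$$1+z=\frac{H_s}{H_o}=\frac{N_o}{N_s}\exp\int\Big(\frac{|dx|_{\bar h}}{N}-\alpha\Big). \tag{16}$$

The integral follows the spatial path of the ray. That path does not change with time, since rescaling $t$ takes rays to rays.

The co-moving metric of [2] is the case $N=1$, $\alpha=0$, $\bar h=v^2d\mathbf x_{co}^2$. There (16) reads $1+z=\exp(vr_{co})=t_o/t_s$. So the redshift does depend only on the co-moving coordinate, but it also equals the ratio of scale factors, contrary to what is asserted in [2]. The different exponential obtained there from velocity addition is not the redshift of that metric.

## IV. Matter Content and Supernova Distances

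In this section $n=3$. Suppose first that on $W$ the Einstein tensor has the perfect fluid form $(\mu+P)u\otimes u+Pg$. Any cosmological constant is absorbed into $\mu$ and $P$.

**Corollary 1.** *(i) Suppose that the flow is geodesic, as for dust with a cosmological constant, and that (1) holds on all observed rays for some $\mathcal H$. Then $g$ is locally FLRW at every point of $W$ where $H\ne0$.*

*(ii) Suppose that the drift vanishes on all observed rays, that $H>0$ somewhere in $W$, and that the Einstein tensor is not identically zero on $W$. Then all of $W$ is locally FLRW with scale factor proportional to $t$, and $P=-\mu/3$.*

Part (ii) assumes neither free fall nor an equation of state. Once Theorems 1 and 2 supply the conformal field, the remaining steps are classical; see [16] and, for barotropic fluids, Coley [17]. We include them because they are short.

*Proof.* (i) With $a=0$, Theorem 1 gives $d(Hu)=0$. Where $H\ne0$ this implies $u\wedge du=0$. Contracting with $u$ and using $\iota_udu=a=0$ gives $du=0$. So locally $u=-dt$ as a one-form, and $H=H(t)$.

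Vanishing shear now gives $g=-dt^2+A(t)^2\bar h$. The spatial part of the Ricci tensor of this metric is $\operatorname{Ric}(\bar h)$ plus a multiple of $\bar h$. The fluid form forces $\operatorname{Ric}(\bar h)$ to be pure trace. In three dimensions, Schur's lemma then makes the curvature of $\bar h$ constant.

(ii) The homothety $\xi=u/H$ preserves the covariant Einstein tensor, and $[\xi,u]=-u$. Hence $u(\mu)=-2H\mu$. Energy conservation, $u(\mu)=-3H(\mu+P)$, gives $P=-\mu/3$. Combining this with Euler's equation, we obtain

$$d\mu=2\mu\,(a+Hu).$$

So $\mu$ vanishes everywhere on $W$ or nowhere, and the first case is excluded. Thus $a+Hu$ is closed. Since $a-Hu$ is closed too, $u$ is hypersurface orthogonal.

The orthogonal slices are umbilic. The Codazzi equation gives $0=\operatorname{Ric}(u,X)=-2X(H)$ for spatial $X$. The spatial part of $dH+H\rho=0$ then gives $a=0$. Part (i) applies, and $\dot H=-H^2$ makes $A$ linear in $t$. ∎

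We now drop the fluid assumption and ask whether inhomogeneity could let a drift-free universe imitate acceleration.

**Corollary 2.** *Suppose that the drift vanishes on all observed rays, that the flow in $W$ is geodesic and expanding, and that $\operatorname{Ric}(k,k)\ge0$ for null $k$. Then in every direction, up to the first point conjugate to the observer,*

$$H_o\,d_L\le z+\tfrac12z^2 . \tag{17}$$

*Proof.* Put $t=1/H$. With $a=0$, (2) gives $dt=-u$, so $t'=E$. Normalize $E_o=1$. Then $E=t_o/t=1+z$, and the affine length of the ray is

$$\ell=\tfrac12t_o\big[1-(1+z)^{-2}\big].$$

By the Sachs focusing equation the area distance is concave in affine length, so $d_A\le\ell$. The reciprocity relation $d_L=(1+z)^2d_A$ gives (17). Both facts are in [18]. ∎

The Milne universe attains (17). An FLRW model has $H_od_L=z+\frac12(1-q_0)z^2+O(z^3)$. So no universe covered by Corollary 2 reproduces a Hubble diagram with $q_0<0$.

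## V. Discussions

Four questions arise about the hypotheses.

**Could the argument be made in 1+1 dimensions?** It could not. Consider

$$ds^2=-dt^2+(t+x^1)^2d\mathbf x^2,\qquad t+x^1>0,\quad u=\partial_t. \tag{18}$$

The flow is geodesic, irrotational and shear-free, and infinitesimal separations grow linearly in $t$. Hence $Y'$ is parallel to $k$ and $R(e,u)u=0$, so $\Phi=0$. For $n=1$ the screen is trivial, and (6) gives zero drift. Yet $\rho=dt/(t+x^1)$ is not closed. Both theorems therefore fail in 1+1 dimensions.

**To what order in distance must the drift vanish?** Exactly the third. Suppose that at every event of an open set, and in every direction, $\dot z=o(\ell^3)$ as the affine distance $\ell$ to the source tends to zero. The first-order term of (7) gives $\Phi=0$ throughout the set. The third-order term then gives $f\equiv0$. Lemma 3 and (15) yield (2) on that set.

On the other hand, take (18) with $n\ge2$ and $E_o=1$. Equations (7) and (13) give

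$$\dot z=-\frac{\sin^2\vartheta}{12\,(t+x^1)^6}\,\ell^3+O(\ell^4),$$

where $\vartheta$ is the angle between the ray and the $x^1$ direction. This drift vanishes through second order for every observer, although (2) fails. The expansion of [8] therefore stops one order short of the obstruction.

The third-order term also controls the shear. For three galaxies at equal affine spacing $\ell$, with $E=1$ at the middle one, the integrals in (7) cancel and $\Delta=\frac12\ell^3|f|^2+O(\ell^4)$. By (11), at every event of every space-time,

$$(\sigma_+-\sigma_-)^4\le32\max_e\,\lim_{\ell\to0}\frac{\Delta}{\ell^3}. \tag{19}$$

No bound on the curvature or on derivatives of the shear enters. In particular, formulas of type (1) with a directional Hubble rate, such as the one given for Bianchi I models in [19], cannot be exact in all directions when shear is present.

**Would a straight line of observers suffice?** It would not, even if it were infinitely long and observed for all time. Take

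$$ds^2=-dt^2+t^2\big(dx^2+dr^2+r^2B(t,r,x)^2d\varphi^2\big),$$

where $B>0$ is smooth and equals $1$ near the axis $r=0$. A ray that meets the axis has zero angular momentum. It stays in a meridional plane, whose metric does not involve $B$. Observers on the axis therefore measure for every galaxy the same constant redshift as when $B=1$. Yet the shear is nonzero wherever $\partial_tB\ne0$, and $B$ may be arbitrarily close to $1$.

**Is a three-parameter family of observers then needed?** No: finitely many one-parameter families suffice for any compact part of $W$. Call a *strip* the timelike two-surface swept out by a short arc of observers during a short time.

**Theorem 3.** *Let $n=3$ and let $K\subset W$ be compact. There are finitely many strips in $\mathcal O$ with the following property, for every smooth metric sufficiently $C^2$-close to $g$ and with the same galaxy world lines. If (1) holds for some $\mathcal H$ on the observed rays that end on the strips, then $\sigma=0$ and $d\rho=0$ near $K$. If the drift vanishes on those rays, then (2) holds near $K$.*

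*Proof.* Fix $p\in K$. Among the directions whose rays enter $\mathcal O$, choose $e_1,\dots,e_\nu$ such that any polynomial of degree at most five vanishing at all of them vanishes on the sphere. This is possible because those directions form an open set and the polynomials form a finite-dimensional space. The property survives small changes of the $e_j$.

For each $j$, choose a regular triple $(0,\lambda_1,\lambda_2)$ on the ray $\gamma_{e_j}$ from $p$, with its last two events in $\mathcal O$. Choose two arcs $c_1,c_2$ on the sphere of directions that cross transversally at $e_j$. Let $\Sigma_i$ be the strip obtained by moving the curve $\{\gamma_e(\lambda_i):e\in c_i\}$ a short way along $u$. We claim that the map

$$(e,\lambda,\tilde\lambda)\mapsto\big(\gamma_e(\lambda),\gamma_e(\tilde\lambda)\big)\in M\times M$$

is transverse to $\Sigma_1\times\Sigma_2$ at $(e_j,\lambda_1,\lambda_2)$.

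The domain has dimension four, and $\Sigma_1\times\Sigma_2$ has codimension four. It is enough to show that a variation whose image is tangent to both strips is zero. Each endpoint variation is orthogonal to $k$, so within its strip it has no component along $u$. By non-conjugacy, the variation of $e$ must then be tangent to both $c_1$ and $c_2$, so it vanishes. Since $k$ is tangent to neither strip, the variations of $\lambda$ and $\tilde\lambda$ vanish too.

Geodesic flows depend continuously in $C^1$ on the metric in $C^2$. So for every nearby event and nearby metric, there is a direction close to $e_j$ whose ray meets both strips in a regular triple. Lemma 2 gives $f\equiv0$ in these $\nu$ directions, hence in all directions. Lemma 3 gives $\sigma=0$ and $d\rho=0$ near $p$.

If the drift vanishes, Lemma 2 also gives $\Phi=0$ in these directions. By (15), $\Phi$ has degree at most one in $e$, so $dH+H\rho=0$. Finitely many such neighbourhoods cover $K$. ∎

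These results concern exact observations in geometrical optics. By (8), the defect $\Delta$ is quadratic in transverse velocities, and it is extremely small for realistic baselines. We do not claim a practical test, and apart from the local bound (19) we prove no stability estimate.

## VI. Conclusions

The drifts of three aligned galaxies obey a triangle inequality, with equality exactly when the alignment persists to first order in time. Any law of Sandage–McVittie form forces equality. Its validity in an arbitrarily small region therefore makes the whole visible flow locally conformally stationary, and makes an expanding dust universe Friedmannian.

Redshifts fixed by co-moving coordinates are the special case of zero drift. In an expanding universe they occur exactly for the self-similar metrics (3), with redshift (16). Among non-vacuum perfect fluids, only the linearly expanding FLRW models remain, and the pressure $P=-\mu/3$ found in [2] follows from the redshifts alone.

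## References

1. A. G. Riess et al., Astron. J. **116**, 1009 (1998); S. Perlmutter et al., Astrophys. J. **517**, 565 (1999).
2. D.-f. Zeng, *Physics related with co-moving coordinate system*, arXiv:gr-qc/0506138.
3. A. Sandage, Astrophys. J. **136**, 319 (1962); G. C. McVittie, Astrophys. J. **136**, 334 (1962).
4. F. Melia, *Definitive test of the $R_h=ct$ universe using redshift drift*, arXiv:1608.00047.
5. J.-P. Uzan, C. Clarkson and G. F. R. Ellis, Phys. Rev. Lett. **100**, 191303 (2008).
6. M. Korzyński and J. Kopiński, *Optical drift effects in general relativity*, JCAP 03 (2018) 012.
7. A. Heinesen, *Multipole decomposition of redshift drift*, arXiv:2011.10048; see also arXiv:2102.03774 and arXiv:2107.08674.
8. A. Heinesen and M. Korzyński, *Exploring the rich geometrical information in cosmic drift signals with covariant cosmography*, arXiv:2406.06167.
9. W. Hasse and V. Perlick, J. Math. Phys. **29**, 2064 (1988); V. Perlick, Class. Quantum Grav. **7**, 1319 (1990).
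10. A. Dirmeier, M. Plaue and M. Scherfner, *On conformal vector fields parallel to the observer field*, arXiv:0802.3642.
11. J. Ehlers, P. Geren and R. K. Sachs, J. Math. Phys. **9**, 1344 (1968).
12. T. Clifton, C. Clarkson and P. Bull, Phys. Rev. Lett. **109**, 051303 (2012).
13. Y. Kurylev, M. Lassas and G. Uhlmann, Invent. Math. **212**, 781 (2018).
14. J. K. Beem, P. E. Ehrlich and K. L. Easley, *Global Lorentzian Geometry*, 2nd ed. (Dekker, 1996).
15. M. Korzyński and N. Uzun, *Algebraic symmetries of the observables on the sky: variable emitters and observers*, arXiv:2405.05105.
16. D. R. Oliver and W. R. Davis, Gen. Relativ. Gravit. **8**, 905 (1977).
17. A. A. Coley, Class. Quantum Grav. **8**, 955 (1991).
18. V. Perlick, *Gravitational lensing from a spacetime perspective*, Living Rev. Relativ. **7**, 9 (2004).
19. P. Fleury, C. Pitrou and J.-P. Uzan, Phys. Rev. D **91**, 043511 (2015).
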